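\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cW{\mathcal{W}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\WO}{\overset{\scriptscriptstyle0}{W}\,\!}

\begin{document}

\title[Elliptic equations with $L_{d}$-drift by truncation]
{Elliptic equations with VMO $a$, $b\in L_{d}$, and $c\in L_{d/2}$:
a proof by one truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short analytic proof of Krylov's theorem on the unique
solvability in $W^{2}_{p}$ of $\lambda u-Lu=f$, where
$L=a^{ij}D_{ij}+b^{i}D_{i}-c$, $a$ has small mean oscillation,
$b\in L_{d}$, and $0\leq c\in L_{q}$, $d/2\leq q<d$. It covers all
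$\lambda\geq0$ in bounded $C^{1,1}$-domains and all $\lambda>0$ in the
whole space. We pass from large to small $\lambda$ by cutting the
solution at one level. No probability theory is used, and the
smallness of the oscillation is needed only for the given exponent $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let
$$
L=a^{ij}(x)D_{ij}+b^{i}(x)D_{i}-c(x)
$$
be a uniformly elliptic operator in $\bR^{d}$. We fix exponents $p,q$
such that
\begin{equation}\label{pq}
1<p\leq q<d,\qquad q\geq d/2,\qquad (p,q)\neq(d/2,d/2).
\end{equation}

N.V. Krylov \cite{Kr21} (2021) proved that, if $a$ has small mean
oscillation, $b\in L_{d}$, and $0\leq c\in L_{q}$, then the equation
$\lambda u-Lu=f\in L_{p}$ is uniquely solvable in $\WO^{2}_{p}(G)$ for
every $\lambda\geq0$ when $G$ is a bounded $C^{1,1}$-domain, and in
$W^{2}_{p}(\bR^{d})$ for every $\lambda>0$. These are Theorems 4.2 and
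6.3 there (we use the numbering of the arXiv version). We reprove them,
together with their uniform estimates, as Theorems \ref{thm G} and
\ref{thm R}.

The theory for $a\in VMO$ and $b=0$, $c=0$ goes back to F. Chiarenza,
M. Frasca, and P. Longo \cite{CFL} (1993). C. Vitanza \cite{Vi} (1992)
added lower-order terms, with $b$ integrable to a power larger than
$d$. The case of large $\lambda$ follows by perturbation from the
results of H. Dong and D. Kim \cite{DK} (2011), even if $b\in L_{d}$.
The difficulty is with small $\lambda$. Aleksandrov's maximum principle
requires $u\in W^{2}_{d}$, while a drift in $L_{d}$ confines the theory
to $p<d$. Krylov's extensions of Aleksandrov's estimate, collected in
Section 2 of \cite{Kr20} (2020), reach down only to an exponent
$d_{0}>d/2$.

The proof in \cite{Kr21}, modeled on Chapter 11 of \cite{Kr08},
develops local estimates and uses them along a chain of exponents to
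show that a power of the resolvent maps $L_{p}$ to $L_{\infty}$. It
then invokes two estimates for exit times of diffusions with drift in
$L_{d}$, one to sum a Neumann series in $G$ and the other to obtain the
decay of solutions in $\bR^{d}$. The extension to Morrey coefficients
in \cite{Kr23} (2023) follows the same scheme. H. Lee \cite{Le} (2024)
has an analytic approach in bounded domains which allows more singular
$c$, but it needs $b$ and ${\rm div}\,a$ to be integrable to a power
larger than $d$, and $f$ to a power larger than $d/2$.

Here these steps are replaced by Lemma \ref{key}. Given a supersolution
$\psi$, it shows that $u\leq k\psi+v$, where the number $k$ and the
$L_{pd/(d-p)}$-norm of $v$ are controlled by the $L_{p}$-norm of $f$.
One chooses $k$ so that the set where $v$ is large compared with $k$
has a prescribed small measure. The upper bound on this measure lets us
absorb the cost of increasing $\lambda$, and the lower bound estimates
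$k$. In $G$ the function $\psi$ solves an equation with right-hand side
$1$. In $\bR^{d}$ it is a constant, and the lemma is applied to $u$
times a weight. Apart from the estimate for $a^{ij}D_{ij}-\lambda$ with
large $\lambda$, in terms of which the hypothesis on $a$ is stated, we
use only textbook facts about equations with smooth coefficients.
The proof also gives a little more: when $p<q$, \cite{Kr21} requires the
oscillation of $a$ to be small for each exponent of the chain, and we
require this only for $p$.

The ingredients have well-known sources. Truncation at a level is the
method of De Giorgi and Stampacchia \cite{St}. Absorbing a zeroth-order
term on a set of small measure is the idea behind the maximum principle
for domains of small volume, see H. Berestycki, L. Nirenberg, and
S.R.S. Varadhan \cite{BNV} (1994). The same barrier $\psi$ in $G$,
bounded by Aleksandrov's estimate, is used there. Conjugation with an
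exponential weight and averaging over its center are standard.
Lemma \ref{large} and the reduction to smooth coefficients are
essentially as in \cite{Kr21}, and we include their proofs. What we
have not seen elsewhere is Lemma \ref{key} and its use for this problem.

\section{Equations with $\lambda$ large}

Below $\Omega$ is either a bounded domain $G$ of class $C^{1,1}$ or
$\bR^{d}$. Function spaces are taken over $\Omega$, and $\|\cdot\|_{s}$
is the norm in $L_{s}$. By $\WO^{2}_{s}$ we mean the subspace of
$W^{2}_{s}$ of functions with zero trace on $\partial\Omega$, which is
all of $W^{2}_{s}$ if $\Omega=\bR^{d}$. Put
$$
r=\frac{pd}{d-p},\qquad\text{so that}\qquad
\frac1p=\frac1d+\frac1r .
$$
Fix $\delta\in(0,1)$ and $r_{0}>0$, write $L_{0}=a^{ij}D_{ij}$, and let
$$
a^{\#}_{r_{0}}=\sup_{B}|B|^{-2}\int_{B}\int_{B}|a(x)-a(y)|\,dxdy,
$$
where $B$ runs through the balls of radius less than $r_{0}$.

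We start from the following published result, see Theorem 8 of
\cite{DK} for $\Omega=G$ and Theorem 6.4.1 of \cite{Kr08} for
$\Omega=\bR^{d}$. It involves neither $b$, $c$, nor small $\lambda$.

\begin{theorem}\label{DK}
There is $\theta_{0}=\theta_{0}(d,\delta,p)>0$, and there are
$\lambda_{0}\geq1$ and $N_{0}$ depending only on
$d,\delta,p,r_{0},\Omega$, with the following property. Let $a$ be a
measurable symmetric matrix-valued function on $\bR^{d}$ with
eigenvalues in $[\delta,\delta^{-1}]$ and
$a^{\#}_{r_{0}}\leq\theta_{0}$. Then for $\lambda\geq\lambda_{0}$ the
operator $\lambda-L_{0}$ maps $\WO^{2}_{p}$ onto $L_{p}$ and
$$
[u]_{\lambda}:=\|D^{2}u\|_{p}+\sqrt\lambda\,\|Du\|_{p}+\lambda\|u\|_{p}
\leq N_{0}\|\lambda u-L_{0}u\|_{p},\qquad u\in\WO^{2}_{p}.
$$
\end{theorem}

By \eqref{pq} and the Sobolev embeddings there is a least constant
$N^{*}=N^{*}(d,p,q,\Omega)$ such that
\begin{equation}\label{sob}
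\|Du\|_{r}+\|u\|_{pq/(q-p)}\leq N^{*}(\|D^{2}u\|_{p}+\|u\|_{p}),
\qquad u\in\WO^{2}_{p},
\end{equation}
where $pq/(q-p)=\infty$ if $p=q$. Fix $b_{0},c_{0}\geq0$. The next
assumption is in force for the rest of the paper.

\begin{assumption}\label{A}
The matrix $a$ is as in Theorem \ref{DK}, $b$ and $c$ are measurable,
$c\geq0$, and
\begin{equation}\label{bc}
2N_{0}N^{*}\big(\|(|b|-b_{0})_{+}\|_{d}+\|(c-c_{0})_{+}\|_{q}\big)\leq1.
\end{equation}
\end{assumption}

Any $b\in L_{d}$ and $c\in L_{q}$ satisfy \eqref{bc} for large
$b_{0},c_{0}$. In \cite{Kr21} these two numbers are defined by the
stronger inequality with $|b|I_{|b|\geq b_{0}}$ and $cI_{c\geq c_{0}}$
under the norms. (For $\Omega=\bR^{d}$ the constant $N^{*}$ there is to
be read as in \eqref{sob}, since it is also applied to $cu$.) We call
$d,\delta,p,q,r_{0},b_{0},c_{0},\Omega$ \emph{the data}.

\begin{lemma}\label{large}
There are $\mu\geq1$ and $N_{1}$, depending only on the data, such that
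for $\lambda\geq\mu$ the operator $\lambda-L$ is an isomorphism of
$\WO^{2}_{p}$ onto $L_{p}$ and
\begin{equation}\label{large est}
\|u\|_{W^{2}_{p}}+\|u\|_{r}\leq N_{1}\|\lambda u-Lu\|_{p},
\qquad u\in\WO^{2}_{p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\geq\mu:=\max(\lambda_{0},4N_{0}^{2}b_{0}^{2},2N_{0}c_{0}+1)$.
H\"older's inequality, \eqref{sob}, and \eqref{bc} give
$$
N_{0}\|(L-L_{0})u\|_{p}\leq N_{0}b_{0}\|Du\|_{p}+N_{0}c_{0}\|u\|_{p}
+\tfrac12(\|D^{2}u\|_{p}+\|u\|_{p})\leq\tfrac12[u]_{\lambda}.
$$
So $(L-L_{0})(\lambda-L_{0})^{-1}$ has norm at most $1/2$ in $L_{p}$.
Hence $\lambda-L$ is invertible and
$[u]_{\lambda}\leq2N_{0}\|\lambda u-Lu\|_{p}$. Finally,
$W^{1}_{p}\subset L_{r}$.
\end{proof}

\section{Two auxiliary results using the maximum principle}

Call an operator \emph{smooth} if its coefficients are bounded and have
bounded first derivatives. From now on
$$
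M=a^{ij}D_{ij}+b^{i}D_{i}
$$
denotes a smooth operator satisfying Assumption \ref{A} with $c=0$. Set
$\cW=\WO^{2}_{p}\cap W^{2}_{d}$. Functions in $\cW$ are bounded and
continuous in $\bar\Omega$, vanish on $\partial\Omega$, and tend to
zero at infinity. We need three classical facts.

\smallskip
(A) \emph{Aleksandrov's estimate} (\cite{GT}, Theorem 9.1). If
$U\subset\Omega$ is bounded and open and
$h\in W^{2}_{d,\loc}(U)\cap C(\bar U)$, then
$$
\sup_{U}h\leq\sup_{\partial U}h_{+}+N\|(Mh)_{-}\|_{L_{d}(U)},
$$
where $N$ depends only on $d$, $\delta$, and upper bounds for the
diameter of $U$ and for $\|b\|_{L_{d}(U)}$.

\smallskip
(B) \emph{The maximum principle.} Let
$h\in W^{2}_{d,\loc}(\Omega)\cap C(\bar\Omega)$ lie below a function
from $\cW$. If $\lambda\geq0$ and $\lambda h-Mh\leq0$ a.e. on
$\{h>0\}$, then $h\leq0$. This is (A) applied to the bounded open sets
$\{h>t\}$, $t>0$.

\smallskip
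(C) \emph{Solvability and regularity.} Let $\lambda\geq0$. If
$\Omega=G$, then $\lambda-M$ is a bijection of $\WO^{2}_{s}$ onto
$L_{s}$ for all $s\in(1,\infty)$ (\cite{GT}, Theorem 9.15). For either
$\Omega$, if $z\in\WO^{2}_{p}$ and $\lambda z-Mz\in L_{d}$, then
$z\in\cW$. In $G$ this follows from the previous sentence. In $\bR^{d}$
it is the usual interior regularity (\cite{GT}, Lemma 9.16 and Theorem
9.11) summed over unit balls: it improves $z\in W^{2}_{s}$ to
$z\in W^{2}_{t}$ with $t=\min(d,sd/(d-s))$ whenever $p\leq s<d$.
No constants from (C) enter our estimates.

\smallskip
Given $\nu\geq0$, we study pairs $u,f$ such that
\begin{equation}\label{sub}
u\in\cW,\qquad 0\leq f\in L_{p}\cap L_{d},\qquad
\nu u-Mu\leq f\quad\text{a.e. on }\{u>0\}.
\end{equation}
The first lemma is the routine reduction to such pairs.

\begin{lemma}\label{reduce}
Let $\nu\geq0$. Suppose that there is a constant $K$ such that, for
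every $M$, \eqref{sub} implies $\|u_{+}\|_{p}\leq K\|f\|_{p}$. Then for
every $L$ satisfying Assumption \ref{A} and every $\lambda\geq\nu$ the
operator $\lambda-L$ is an isomorphism of $\WO^{2}_{p}$ onto $L_{p}$,
and for $u\in\WO^{2}_{p}$
\begin{gather}
\|u_{+}\|_{p}\leq K\|(\lambda u-Lu)_{+}\|_{p},\label{one side}\\
\|u\|_{W^{2}_{p}}\leq N_{1}(1+2\mu K)\|\lambda u-Lu\|_{p}.\label{full}
\end{gather}
\end{lemma}

\begin{proof}
If $L$ is smooth and $u\in\cW$, then \eqref{sub} holds with $M=L+c$ and
$f=(\lambda u-Lu)_{+}$, because $\lambda-\nu+c\geq0$. This gives
\eqref{one side}. The estimate extends to $u\in\WO^{2}_{p}$, since
$\cW$ is dense there: by (C) it contains
$(1-\Delta)^{-1}(L_{p}\cap L_{d})$.

For general $L$, put $b=0$ and $c=0$ outside $\Omega$ and mollify the
coefficients. The resulting operators $L^{n}$ are smooth. They satisfy
Assumption \ref{A} with the same data, because its conditions on the
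coefficients, so extended, are convex and translation invariant. Also
$L^{n}u\to Lu$ in $L_{p}$ for $u\in\WO^{2}_{p}$. To see this, use
dominated convergence for $a$ and for the bounded parts of $b,c$, and
use \eqref{sob} for their parts in $L_{d}$ and $L_{q}$. Thus
\eqref{one side} holds for $L$.

Applying it to $\pm u$ we get
$\|u\|_{p}\leq2K\|\lambda u-Lu\|_{p}$. For $\lambda\geq\mu$ the
remaining assertions are in Lemma \ref{large}. For
$\nu\leq\lambda\leq\mu$ that lemma yields
$$
\|u\|_{W^{2}_{p}}\leq N_{1}\|\mu u-Lu\|_{p}
\leq N_{1}\|\lambda u-Lu\|_{p}+N_{1}\mu\|u\|_{p},
$$
and \eqref{full} follows. The method of continuity on the interval
$[\nu,\mu]$ shows that $\lambda-L$ is onto.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{key}
Let $\nu\geq0$ and let $\psi\in W^{2}_{d,\loc}(\Omega)\cap C(\bar\Omega)$
satisfy
$$
\psi\geq0,\qquad \nu\psi-M\psi\geq1\quad\text{a.e. in }\Omega.
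$$
If \eqref{sub} holds, then there is a number $k\geq0$ such that
\begin{equation}\label{key est}
k+\|(u-k\psi)_{+}\|_{r}\leq N_{2}\|f\|_{p},
\end{equation}
where $N_{2}=2N_{1}+(2\mu N_{1})^{d/p}$ depends only on the data.
\end{lemma}

\begin{proof}
Set $\kappa=(2\mu N_{1})^{-d}$ and
$$
E_{t}=\{u>t(\psi+1/\mu)\},\qquad t\geq0 .
$$
These sets decrease in $t$, have finite measure for $t>0$, and are
empty for large $t$. Define
$$
k=\inf\{t>0:|E_{t}|\leq\kappa\},\qquad w=u-k\psi,\qquad v=w_{+}.
$$
The set $E_{k}=\{w>k/\mu\}$ is the union of $E_{t}$ over $t>k$, so its
measure is at most $\kappa$. If $k>0$, the set $\{w\geq k/\mu\}$ is the
intersection of $E_{t}$ over $0<t<k$, so its measure is at least
$\kappa$. Therefore, whether $k>0$ or $k=0$,
\begin{equation}\label{level}
|E_{k}|\leq\kappa,\qquad k\leq\mu\kappa^{-1/r}\|v\|_{r}.
\end{equation}

On $\{w>0\}$ we have $u>0$, and hence $-Mw\leq\nu w-Mw\leq f-k$ a.e.
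there. Since $\mu w-k\leq0$ outside $E_{k}$, it follows that
\begin{equation}\label{w}
\mu w-Mw\leq f+\mu w-k\leq g:=f+\mu vI_{E_{k}}
\quad\text{a.e. on }\{w>0\}.
\end{equation}
As $0\leq v\leq|u|$, we have $0\leq g\in L_{p}\cap L_{d}$. By Lemma
\ref{large} and (C) there is $z\in\cW$ with $\mu z-Mz=g$. Applying (B)
to $-z$ we get $z\geq0$. Then $w-z\leq u$ and
$\{w-z>0\}\subset\{w>0\}$, so \eqref{w} and (B) give $w\leq z$. Thus
$0\leq v\leq z$. By \eqref{large est}, H\"older's inequality, and
\eqref{level},
$$
\|v\|_{r}\leq N_{1}\|g\|_{p}
\leq N_{1}\|f\|_{p}+N_{1}\mu|E_{k}|^{1/d}\|v\|_{r}
\leq N_{1}\|f\|_{p}+\tfrac12\|v\|_{r}.
$$
The norm $\|v\|_{r}$ is finite because $u\in L_{r}$. Hence
$\|v\|_{r}\leq2N_{1}\|f\|_{p}$, and \eqref{level} gives
$k\leq(2\mu N_{1})^{1+d/r}\|f\|_{p}=(2\mu N_{1})^{d/p}\|f\|_{p}$.
\end{proof}

\section{Solvability in $G$ for $\lambda\geq0$}

\begin{theorem}\label{thm G}
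Let $\Omega=G$ and let Assumption \ref{A} hold. For every
$\lambda\geq0$ and $f\in L_{p}(G)$ the equation $\lambda u-Lu=f$ has
exactly one solution $u\in\WO^{2}_{p}(G)$. It satisfies
\begin{equation}\label{main}
\|u\|_{W^{2}_{p}}\leq N\|f\|_{p},\qquad
\|u_{\pm}\|_{p}\leq N\|f_{\pm}\|_{p},
\end{equation}
where $N$ depends only on $d,\delta,p,q,r_{0},b_{0},c_{0}$, and $G$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma \ref{reduce} with $\nu=0$. By (C)
there is $\psi\in\WO^{2}_{d}$ with $M\psi=-1$. By (B) we have
$\psi\geq0$. By (A) we have $\psi\leq N$, since \eqref{bc} gives
$\|b\|_{d}\leq b_{0}|G|^{1/d}+(2N_{0}N^{*})^{-1}$. If $u,f$ satisfy
\eqref{sub} and $k$ is taken from Lemma \ref{key}, then
$$
\|u_{+}\|_{p}\leq k|G|^{1/p}\sup_{G}\psi
+|G|^{1/d}\|(u-k\psi)_{+}\|_{r}\leq N\|f\|_{p}.\qedhere
$$
\end{proof}

\section{Equations in the whole space with $\lambda$ small}

\begin{theorem}\label{thm R}
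Let $\Omega=\bR^{d}$, let Assumption \ref{A} hold, and let $\nu>0$. For
every $\lambda\geq\nu$ and $f\in L_{p}(\bR^{d})$ the equation
$\lambda u-Lu=f$ has exactly one solution $u\in W^{2}_{p}(\bR^{d})$. It
satisfies \eqref{main} with $N$ depending only on
$\nu,d,\delta,p,q,r_{0},b_{0}$, and $c_{0}$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} it is enough to show that \eqref{sub} implies
$\|u_{+}\|_{p}\leq N\|f\|_{p}$. For $y\in\bR^{d}$ and
$\varepsilon\in(0,1]$ set
$$
\phi(x)=(1+|x-y|^{2})^{1/2},\qquad \bar u=e^{-\varepsilon\phi}u\in\cW.
$$
Then $e^{-\varepsilon\phi}Mu=\bar M\bar u+V\bar u$, where
$$
\bar M=M+2\varepsilon a^{ij}(D_{i}\phi)D_{j},\qquad
V=\varepsilon M\phi+\varepsilon^{2}a^{ij}D_{i}\phi\,D_{j}\phi .
$$
We have $|D\phi|\leq1$, and the eigenvalues of $D^{2}\phi$ lie in
$[0,1]$. So $\bar M$ is smooth and satisfies Assumption \ref{A} with
$b_{0}+2/\delta$ in place of $b_{0}$. Let $\bar N_{2}$ be the
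corresponding constant in Lemma \ref{key}. It does not depend on
$\varepsilon$ or $y$. Furthermore,
$$
V\leq\varepsilon(N_{3}+\beta),\qquad
N_{3}:=(d+1)/\delta+b_{0}+1,\qquad \beta:=(|b|-b_{0}-1)_{+}.
$$
The function $\beta$ is bounded, and both $\beta^{p}$ and $\beta^{d}$
are at most $(|b|-b_{0})_{+}^{d}$. By \eqref{bc} there is a constant
$N_{4}$, depending only on $\nu$ and the data, such that
$(2/\nu)\|\beta\|_{p}+\|\beta\|_{d}\leq N_{4}$. Now fix
$$
\varepsilon=\min\Big(1,\frac{\nu}{2N_{3}},\frac{1}{2\bar N_{2}N_{4}}\Big).
$$

Since $V\leq\nu/2+\varepsilon\beta$, it follows from \eqref{sub} that
$$
(\nu/2)\bar u-\bar M\bar u\leq
e^{-\varepsilon\phi}f+\varepsilon\beta\bar u_{+}
\quad\text{a.e. on }\{\bar u>0\},
$$
and the right-hand side is in $L_{p}\cap L_{d}$. Apply Lemma \ref{key}
to $\bar M$ and $\bar u$, with $\nu/2$ in place of $\nu$ and
$\psi\equiv2/\nu$. We obtain $k\geq0$ and $v=(\bar u-2k/\nu)_{+}$ such
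that
$$
k+\|v\|_{r}\leq\bar N_{2}\|e^{-\varepsilon\phi}f\|_{p}
+\varepsilon\bar N_{2}\|\beta\bar u_{+}\|_{p}.
$$
Here $\bar u_{+}\leq2k/\nu+v$, so that
$$
\|\beta\bar u_{+}\|_{p}\leq(2k/\nu)\|\beta\|_{p}+\|\beta\|_{d}\|v\|_{r}
\leq N_{4}(k+\|v\|_{r}).
$$
By the choice of $\varepsilon$ we conclude that
$k+\|v\|_{r}\leq2\bar N_{2}\|e^{-\varepsilon\phi}f\|_{p}$.

In the unit ball centered at $y$ we have
$u_{+}\leq e^{\sqrt2}(2k/\nu+v)$. Therefore
$$
\int_{|x-y|<1}u_{+}^{p}(x)\,dx\leq N(k+\|v\|_{r})^{p}
\leq N\int_{\bR^{d}}e^{-p\varepsilon|x-y|}f^{p}(x)\,dx,
$$
with $N$ and $\varepsilon$ independent of $y$. Integrating over
$y\in\bR^{d}$ gives $\|u_{+}\|_{p}\leq N\|f\|_{p}$.
\end{proof}

\begin{remark}
In Section 7 of \cite{Kr21} weak uniqueness for
$dx_{t}=\sqrt{2a(x_{t})}\,dw_{t}+b(x_{t})\,dt$, with $b\in L_{d}$ and
$p=q\geq d_{0}$, is deduced from the solvability in the whole space and
from It\^o's formula for $W^{2}_{p}$-functions proved in \cite{KrS}.
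Theorem \ref{thm R} supplies that solvability, so the deduction applies
without change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNV} H. Berestycki, L. Nirenberg, and S.R.S. Varadhan,
\emph{The principal eigenvalue and maximum principle for second-order
elliptic operators in general domains}, Comm. Pure Appl. Math.
\textbf{47} (1994), 47--92.

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo,
\emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence
elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc.
\textbf{336} (1993), 841--853.

\bibitem{DK} H. Dong and D. Kim, \emph{On the $L_{p}$-solvability of
higher order parabolic and elliptic systems with BMO coefficients},
Arch. Ration. Mech. Anal. \textbf{199} (2011), 889--941.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial
differential equations of second order}, reprint of the 1998 edition,
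Springer, Berlin, 2001.

\bibitem{Kr08} N.V. Krylov, \emph{Lectures on elliptic and parabolic
equations in Sobolev spaces}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr20} N.V. Krylov, \emph{Linear and fully nonlinear elliptic
equations with $L_{d}$-drift}, Comm. Partial Differential Equations
\textbf{45} (2020); arXiv:2001.05435.

\bibitem{KrS} N.V. Krylov, \emph{On stochastic equations with drift in
$L_{d}$}, Ann. Probab. \textbf{49} (2021); arXiv:2001.04008.

\bibitem{Kr21} N.V. Krylov, \emph{Elliptic equations with VMO $a$,
$b\in L_{d}$, and $c\in L_{d/2}$}, Trans. Amer. Math. Soc. \textbf{374}
(2021), 2805--2822; arXiv:2004.01778.

\bibitem{Kr23} N.V. Krylov, \emph{Elliptic equations in Sobolev spaces
with Morrey drift and the zeroth-order coefficients}, Trans. Amer.
Math. Soc. \textbf{376} (2023); arXiv:2204.13255.

\bibitem{Le} H. Lee, \emph{Analysis of linear elliptic equations with
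general drifts and $L^{1}$-zero-order terms}, arXiv:2408.12295.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus},
Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

\bibitem{Vi} C. Vitanza, \emph{$W^{2,p}$-regularity for a class of
elliptic second order equations with discontinuous coefficients},
Matematiche (Catania) \textbf{47} (1992), 177--186.

\end{thebibliography}

\end{document}
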